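\documentclass[12pt,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\mC}{{\mathbb C}}
\newcommand{\bbD}{{\mathbb D}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Fid}{\operatorname{Fid}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}
\newtheorem{defn}{Definition}

\begin{document}
\title{Entropy minimization and most likely evolutions\\ for quantum Schr\"odinger systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
{\bf Abstract.} Georgiou and Pavon proved that a positivity improving quantum channel can be made doubly stochastic by a multiplicative functional transformation. They left open whether this quantum bridge, like the classical one, obeys a variational principle. We give such a principle for every prior channel and every pair of marginal density matrices. Whenever the value of the entropy problem is finite, its solution is unique up to the unitary symmetries of the marginals and is a limit of multiplicative transformations of the prior. We then carry out Schr\"odinger's thought experiment on $N$ quantum particles. The minimal entropy is the exponential rate of the probability of observing the marginals, and the evolution conditioned on this observation concentrates on the minimizers. For uniform marginals the conclusion does not depend on the measurement: every exchangeable observation that confirms them singles out the doubly stochastic maps of Georgiou and Pavon. Our entropy is that of Umegaki, optimized over a class of equivalent priors. We show that it cannot be replaced by any extension of the Kullback--Leibler divergence that is monotone under measurements.
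\end{abstract}

\maketitle

\section{Introduction}

Schr\"odinger's bridge originates in a thought experiment of 1931 \cite{Sch}. A large cloud of independent particles is observed at two instants. The two empirical distributions are at odds with the known dynamics, and one asks what the particles most probably did in between. For Markov chains the answer has three descriptions. It is a multiplicative functional transformation of the prior law. It is the law of least relative entropy among those with the observed marginals. And it is the limit, as the cloud grows, of the conditional law of a tagged particle \cite{Csi,Fol}.

Georgiou and Pavon carried the first description over to quantum channels. Their main result \cite[Theorem 5]{GP} states that a positivity improving Kraus map has a multiplicative transformation which is doubly stochastic, and that it is unique up to unitary factors; see also the earlier work of Gurvits \cite{Gur}. Existence for positive definite marginals was obtained by Friedland \cite{Fri} and, with Hermitian factors, by Aw and Sidajaya \cite{AS}. Franks \cite{Fra} characterized the priors that can be scaled approximately to given marginals, and showed the importance of triangular factors.

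The other two descriptions have been missing. The lack of a variational principle is pointed out in \cite{GP}, and Idel's survey \cite{Ide} calls it a major open question. Matsuda and Soma \cite{MS} interpreted the steps of the scaling algorithm as geometric projections, but found no divergence behind them. Entropy problems have been solved when only one marginal is given \cite{PT}, and when each particle is measured separately in fixed bases \cite{MSG}. For collective measurements, the probability of an atypical estimate has been studied by Keyl \cite{Key}, by Botero, Christandl and Vrana \cite{BCV}, and by Franks and Walter \cite{FW}. Conditional limit theorems under Keyl's measurement are the subject of the recent preprint \cite{CLT}. As far as we could ascertain, it concerns a sample of a single system rather than the two ends of a channel; we claim no priority for the idea of conditioning on that measurement.

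In the present paper we supply the two missing descriptions, with no hypothesis on the prior or on the marginals. Theorem \ref{thm:main} characterizes the bridge as the minimizer of an entropy, and contains \cite[Theorem 5]{GP} as a special case. Theorem \ref{thm:limit} shows that the same bridge is the most likely evolution when the marginals are estimated by Keyl's measurement. Theorem \ref{thm:universal} shows that every exchangeable way of observing the marginals leads to bridges. In the uniform case treated in \cite{GP}, it always leads to the same ones. One might hope for a variational principle based on one of the standard quantum relative entropies. Proposition \ref{prop:nogo} shows that there is none.

The paper is organized as follows. Section \ref{sec:tools} presents triangular factors and Keyl's measurement. Section \ref{sec:entropy} formulates and solves the entropy problem. Section \ref{sec:likely} treats Schr\"odinger's experiment, first for Keyl's measurement and then for arbitrary exchangeable ones. Section \ref{sec:examples} contains two examples, the second of which proves Proposition \ref{prop:nogo}.

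\section{Triangular factors and highest-weight tomography}\label{sec:tools}

The material of this section is largely known \cite{Key,Fra,BCV,FW}. We give it in a form that allows singular matrices and irrational eigenvalues. Throughout, $\|\cdot\|$ is the Euclidean (Frobenius) norm.

Write an $n\times n$ density matrix as $\rho=u\diag(p)u^\dagger$, with $u$ unitary and $p_1\ge\dots\ge p_n\ge p_{n+1}:=0$. Let $V_j$ consist of the first $j$ columns of $u$. For $X>0$ define
\[
\ell_\rho(X):=-\sum_{j=1}^n(p_j-p_{j+1})\log\det\big(V_j^\dagger X^{-1}V_j\big).
\]
This does not depend on the choice of $u$. It is continuous in $(p,u)$ and hence, by compactness, in $\rho$. Also $\ell_\rho(aX)=\ell_\rho(X)+\log a$ for $a>0$. An invertible matrix $b$ is {\em $\rho$-triangular} if $b^\dagger$ preserves the range of $V_j$ whenever $p_j>p_{j+1}$. In other words, $b$ is block lower triangular with respect to the eigenspaces of $\rho$. For $\rho=I/n$ we have $\ell_\rho(X)=\frac1n\log\det X$, and every invertible matrix is $\rho$-triangular.

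From now on these symbols denote {\em pairs}, with one member for each end of a channel, and operations are understood componentwise. Thus $\rho=(\rho_0,\rho_T)$ and $\ell_\rho(X):=\ell_{\rho_0}(X_0)+\ell_{\rho_T}(X_T)$; similarly, $\trace(\rho\log X)$ is a sum of two terms. The group $G$ of invertible pairs $g=(g_0,g_T)$ acts as $g_0\otimes g_T\otimes I$ on
\[
\cH:=\mC^n\otimes\mC^n\otimes\mC^r .
\]
We write $K\subset G$ for the unitary pairs, and $K_\rho$ for those that commute with $\rho$. For a unit vector $\xi\in\cH$, the pair of its reduced states on the first two factors is $m(\xi)=(m_0(\xi),m_T(\xi))$. Finally, for $\xi\neq0$, set
\begin{equation}\label{eq:J}
J_\xi(\rho):=\sup_{g\in G}\big\{\ell_\rho(g^\dagger g)-\log\|g\xi\|^2\big\}.
\end{equation}
This function is lower semicontinuous in $(\xi,\rho)$. Up to normalization, $e^{-J_\xi(\rho)}$ is the {\em capacity} of \cite{Gur,Fra}.

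\begin{lemma}\label{lem:ell}
Let $X$ be a positive definite pair.
\begin{enumerate}
\item[(a)] If $b$ is $\rho$-triangular, then $\ell_\rho(b^\dagger Xb)=\ell_\rho(X)+\ell_\rho(b^\dagger b)$. If $l=u^\dagger bu$ is lower triangular, then $\ell_\rho(b^\dagger b)=2\sum_ip_i\log|l_{ii}|$, the sum extending over both ends.
\item[(b)] $\ell_\rho(X)\le\trace(\rho\log X)=\frac{d}{dt}\ell_\rho(X^t)|_{t=0}$, and $\ell_\rho(X^2)\le2\ell_\rho(X)$.
\item[(c)] If $\|\xi\|=1$, then $J_\xi(\rho)\ge0$, with equality if and only if $m(\xi)=\rho$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof:} For (a) and (b) consider one end at a time. If $p_j>p_{j+1}$, then $b^{-\dagger}V_j=V_jM_j$ for a square matrix $M_j$. Replacing $X$ by $b^\dagger Xb$ therefore multiplies the $j$th determinant by $|\det M_j|^2$, which equals $\prod_{i\le j}|l_{ii}|^{-2}$ in the triangular case. This gives (a).

Jensen's inequality, applied in an eigenbasis of $V_j^\dagger X^{-1}V_j$, gives $\log\det(V_j^\dagger X^{-1}V_j)\ge-\trace(V_j^\dagger(\log X)V_j)$. The two sides agree to first order at $X=I$. Since $\rho=\sum_j(p_j-p_{j+1})V_jV_j^\dagger$, the first claim of (b) follows. The second follows from $V_j^\dagger X^{-2}V_j\ge(V_j^\dagger X^{-1}V_j)^2$.

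Taking $g=I$ in \eqref{eq:J} shows that $J_\xi(\rho)\ge0$. If $m(\xi)=\rho$, then $\log\langle\xi,X\xi\rangle\ge\trace(\rho\log X)\ge\ell_\rho(X)$, so $J_\xi(\rho)=0$. Conversely, if $J_\xi(\rho)=0$, then $\ell_\rho(X^t)-\log\langle\xi,X^t\xi\rangle$ is maximal at $t=0$. Hence $\trace(\rho\log X)=\trace(m(\xi)\log X)$ for all $X$, and $m(\xi)=\rho$.\hfill$\Box$

\medskip
By (a), the set
\[
\cB_\rho:=\{b\in G\mid b\mbox{ is $\rho$-triangular and }\ell_\rho(b^\dagger b)=0\}
\]
is a group, and it contains $K_\rho$. By the QL factorization, every $g\in G$ acts as a positive multiple of some $kb$ with $k\in K$ and $b\in\cB_\rho$. Therefore
\begin{equation}\label{eq:cap}
e^{-J_\xi(\rho)}=\inf_{b\in\cB_\rho}\|b\xi\|^2 .
\end{equation}

Next, let $\lambda=(\lambda_0,\lambda_T)$ be a pair of partitions of $N$, each with at most $n$ parts. For a triangular pair $l$ write $l^\lambda=\prod_il_{ii}^{\lambda_i}$, the product extending over both ends. Let $d_\lambda$ be the dimension of the irreducible representation of $G$ with highest weight $\lambda$, let $v_\lambda$ be its unit highest-weight vector, and put $f_\lambda(k)=\langle v_\lambda,kv_\lambda\rangle$. Let $P_\lambda$ be the orthogonal projector onto the highest-weight vectors of weight $\lambda$ in $\cH^{\otimes N}$. We use the following standard facts \cite{GW}, where $dk$ is the Haar probability measure:
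\begin{gather}
P_\lambda=d_\lambda\int_K\overline{f_\lambda(k)}\,k^{\otimes N}dk,\qquad P_\lambda\, l^{\otimes N}=l^\lambda P_\lambda\quad\mbox{for $l$ lower triangular},\label{eq:P}\\
f_\lambda f_{\lambda'}=f_{\lambda+\lambda'},\qquad P_\lambda\otimes P_{\lambda'}\le P_{\lambda+\lambda'}.\label{eq:super}
\end{gather}
Both $d_\lambda$ and the number of pairs $\lambda$ are bounded by polynomials in $N$.

The projectors $P_{\lambda,u}:=u^{\otimes N}P_\lambda(u^\dagger)^{\otimes N}$, $u\in K$, satisfy $\sum_\lambda d_\lambda\int_KP_{\lambda,u}\,du=I$. They define Keyl's measurement \cite{Key}, performed at both ends, which we call {\em highest-weight tomography}. The outcome $(\lambda,u)$ yields the estimate
\[
\hat\rho:=u\diag(\lambda/N)u^\dagger .
\]
Given $g\in G$, factor $gu=u'l$ with $u'$ unitary and $l$ lower triangular. Then \eqref{eq:P} and Lemma \ref{lem:ell}(a) give the change of measure
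\begin{equation}\label{eq:tilt}
P_{\lambda,u}\,\xi^{\otimes N}=(l^\lambda)^{-1}u^{\otimes N}P_\lambda\,(u'^\dagger g\xi)^{\otimes N},\qquad|l^\lambda|^2=e^{N\ell_{\hat\rho}(g^\dagger g)} .
\end{equation}
Taking norms and optimizing over $g$, we obtain
\begin{equation}\label{eq:upper}
\|P_{\lambda,u}\,\xi^{\otimes N}\|^2\le e^{-NJ_\xi(\hat\rho)} .
\end{equation}
A converse rests on the following theorem, which Franks and Walter trace back to Zhang \cite{Zha}. The integral in it is the squared norm of the invariant part of $w^{\otimes s}$.

\begin{thm}[{\cite[Theorem 1.1]{FW}}]\label{thm:FW}
Let $w$ be a vector in a finite-dimensional rational representation of $G$ with a $K$-invariant inner product. Then
\[
\limsup_{s\to\infty}\Big(\int_K\langle w,kw\rangle^s\,dk\Big)^{1/s}=\inf_{g\in G}\|gw\|^2 .
\]
\end{thm}

For rational eigenvalues the next lemma is contained in \cite{FW}. We reach arbitrary eigenvalues by applying the usual shifting trick to a direct sum.

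\begin{lemma}\label{lem:lower}
Let $\rho=\diag(p)$ have nonincreasing entries, and suppose $J_\xi(\rho)<\infty$. For every $\epsilon>0$ there are $N$ and $\lambda$ such that
\[
\|\lambda/N-p\|\le\epsilon\quad\mbox{and}\quad\|P_\lambda\,\xi^{\otimes N}\|^2\ge e^{-N(J_\xi(\rho)+\epsilon)} .
\]
\end{lemma}

\noindent{\bf Proof:} The pairs of nonincreasing probability vectors form a rational polytope. Intersecting it with a small rational box around $p$, we can write $p$ as a convex combination $\sum_j\theta_j\lambda_j/M$. Here the $\lambda_j$ are pairs of partitions of a common integer $M$, and $\|\lambda_j/M-p\|\le\epsilon$. Let $v_j^*=\langle v_{\lambda_j},\cdot\,\rangle$, a vector of the dual representation, and put
\[
w=\xi^{\otimes M}\otimes\bigoplus_j\sqrt{\theta_j}\,v_j^* .
\]
Write $g=kl$ with $k$ unitary and $l$ lower triangular. Then $\|gv_j^*\|=|l^{\lambda_j}|^{-1}$, and the arithmetic--geometric mean inequality gives
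\[
\|gw\|^2=\|l\xi\|^{2M}\sum_j\theta_j|l^{\lambda_j}|^{-2}\ge\Big(\|l\xi\|^2e^{-\ell_\rho(l^\dagger l)}\Big)^M\ge e^{-MJ_\xi(\rho)} .
\]
By Theorem \ref{thm:FW}, $\int_K\langle w,kw\rangle^sdk\ge e^{-sM(J_\xi(\rho)+\epsilon)}$ for some $s$. Set $N=sM$. We have $\langle w,kw\rangle=\langle\xi,k\xi\rangle^M\sum_j\theta_j\overline{f_{\lambda_j}(k)}$. By \eqref{eq:P} and \eqref{eq:super}, the integral is thus a convex combination of the numbers $\|P_\lambda\xi^{\otimes N}\|^2/d_\lambda$ with $\lambda=\lambda_{j_1}+\dots+\lambda_{j_s}$. All these $\lambda$ satisfy $\|\lambda/N-p\|\le\epsilon$, and one of them has the required norm.\hfill$\Box$

\section{Schr\"odinger's problem for quantum channels}\label{sec:entropy}

\subsection{Quantum bridges}

We follow the notation of \cite{GP}. The prior is a Kraus map
\[
\cE^\dagger(\cdot)=\sum_{i=1}^rE_i(\cdot)E_i^\dagger,\qquad\sum_{i=1}^rE_i^\dagger E_i=I,
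\]
on $n\times n$ matrices. It is {\em positivity improving} if it sends every density matrix to a positive definite one. Two marginals $\rho=(\rho_0,\rho_T)$ are given. We choose the bases at the two ends so that $\rho=\diag(p)$ has nonincreasing entries. The prior is encoded in the unit vector
\[
\psi:=\frac1{\sqrt n}\sum_{i,j}e_j\otimes E_ie_j\otimes e_i\in\cH .
\]
Its reduced state $\sigma$ on the first two factors is the Choi state of $\cE^\dagger$, and plays the role of the two-time joint distribution. We abbreviate $J:=J_\psi(\rho)$.

Likewise, a Kraus map $\cF^\dagger$ with coefficients $F_i$, started at $\rho_0$, is encoded in
\[
\xi=\sum_{i,j}e_j\otimes F_i\rho_0^{1/2}e_j\otimes e_i,\qquad m(\xi)=\big(\rho_0,\cF^\dagger(\rho_0)\big).
\]
Let $\cP(\rho)$ be the set of states on $\mC^n\otimes\mC^n$ with marginals $\rho$. For $\rho_0>0$, taking reduced states identifies $\cP(\rho)$ with the set of all Kraus maps that send $\rho_0$ to $\rho_T$. The relation $\xi=g\psi$ then reads
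\begin{equation}\label{eq:mult}
F_i=\chi_TE_i\chi_0^{-1},\qquad\chi_T=g_T,\quad\chi_0^{-1}=n^{-1/2}g_0^\top\rho_0^{-1/2},
\end{equation}
which is a multiplicative functional transformation. Put $\phi_t=\chi_t^\dagger\chi_t$ and $\hat\phi_t=\chi_t^{-1}\rho_t\chi_t^{-\dagger}$ for $t=0,T$. The condition $m(g\psi)=\rho$ becomes the Schr\"odinger system of \cite{GP},
\begin{equation}\label{eq:system}
\cE(\phi_T)=\phi_0,\qquad\cE^\dagger(\hat\phi_0)=\hat\phi_T .
\end{equation}
For general priors, limits have to be admitted, just as for Markov chains with forbidden transitions.

\begin{defn}{\em A {\em bridge} is a unit vector $\xi$ with $m(\xi)=\rho$ that is a limit of vectors $g_j\psi$ with $g_j\in G$. It is {\em exact} if $\xi=g\psi$ for some $g\in G$. It is {\em triangular} if the $g_j$ can be taken $\rho$-triangular. The set of triangular bridges is denoted by $\cS$.}
\end{defn}

For uniform marginals every bridge is triangular, and the exact bridges are the doubly stochastic maps of \cite[Theorem 5]{GP}.

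\subsection{The entropy problem}

For a state $\tau$ and a matrix $\omega\ge0$, let $D(\tau\|\omega)=\trace\tau(\log\tau-\log\omega)$ be Umegaki's relative entropy. It is $+\infty$ unless the support of $\tau$ lies in that of $\omega$.

In the classical problem $\tau$, $\sigma$ and the factors $b$ are all diagonal. Then $D(\tau\|b\sigma b^\dagger)=D(\tau\|\sigma)$ for $\tau\in\cP(\rho)$ and $b\in\cB_\rho$, so the problem sees the prior only up to such transformations. A quantum observer is in the same position. By \eqref{eq:P}, an outcome of the tomography with $\hat\rho=\rho$ has the same likelihood, and leaves the same state, under $\psi$ as under $b\psi$. Umegaki's entropy does not share this invariance, and we restore it as follows.

\begin{defn}{\em Let $[\sigma]_\rho$ be the closure of $\{b\sigma b^\dagger\mid b\in\cB_\rho\}$. For $\tau\in\cP(\rho)$, the {\em reduced relative entropy} of $\tau$ from $\sigma$ is}
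\[
\bbD(\tau\|\sigma):=\inf\{D(\tau\|\omega)\mid\omega\in[\sigma]_\rho\}.
\]
\end{defn}

Over commutative algebras, where only diagonal $b$ are available, the same recipe returns the Kullback--Leibler divergence. The following is therefore a quantum version of \cite[Problem 1]{GP}.

\begin{problem}\label{prob}{\em Minimize $\bbD(\tau\|\sigma)$ over $\tau\in\cP(\rho)$.}
\end{problem}

Write $\Fid(\tau,\omega)=\big(\trace|\tau^{1/2}\omega^{1/2}|\big)^2$ for the fidelity. For two states it is at most $1$, with equality only when they coincide.

\begin{thm}\label{thm:main}
Let $\cE^\dagger$ be any Kraus map and let $\rho_0,\rho_T$ be any density matrices.
\begin{enumerate}
\item[(i)] The value of Problem \ref{prob} is $J$. It is finite if and only if a triangular bridge exists.
\item[(ii)] Suppose $J<\infty$. Let $\psi^\circ\in\cS$, with reduced state $\tau^\circ$ on the first two factors. Then $\cS=K_\rho\psi^\circ$, and the solutions of Problem \ref{prob} are exactly the states $k\tau^\circ k^\dagger$ with $k\in K_\rho$. Moreover, every $\tau\in\cP(\rho)$ satisfies
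\begin{equation}\label{eq:pinsker}
\bbD(\tau\|\sigma)\ \ge\ J-\log\max_{k\in K}\Fid(\tau,k\tau^\circ k^\dagger).
\end{equation}
\item[(iii)] If $\cE^\dagger$ is positivity improving, then $J<\infty$. If in addition $\rho_0,\rho_T>0$, then every bridge is exact. The triangular bridges are then of the form $b\psi$ with $b$ $\rho$-triangular, and they all have the same $b_0^\dagger b_0\otimes b_T^\dagger b_T$.
\end{enumerate}
\end{thm}

For uniform marginals, part (iii) is the existence and uniqueness statement of \cite[Theorem 5]{GP}. Parts (i) and (ii) add that the doubly stochastic maps found there are precisely the minimizers of $\bbD$ among {\em all} doubly stochastic Kraus maps. For a Markov chain with positive transitions and positive marginals, the classical bridge is triangular, so it solves Problem \ref{prob} and $J$ is its relative entropy. Whenever $\psi^\circ=b\psi$ with $b$ $\rho$-triangular, the proof below gives $[\sigma]_\rho=e^{-J}[\tau^\circ]_\rho$. This yields the Pythagorean identity
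\[
\bbD(\tau\|\sigma)=\bbD(\tau\|\tau^\circ)+\bbD(\tau^\circ\|\sigma),\qquad\tau\in\cP(\rho).
\]

\begin{remark}{\em Every exact bridge $g\psi$ has a variational characterization, including those with Hermitian factors. Indeed, factor $g=lk$ with $l$ lower triangular and $k\in K$. Then $g\psi$ is a triangular bridge over the rotated prior $k\psi$.}
\end{remark}

\subsection{The solution to the entropy problem}

We first describe the closure $\cC$ of $\cB_\rho\psi$ in $\cH$. It is invariant under $\cB_\rho$, and by \eqref{eq:cap} its shortest vectors have squared length $c:=e^{-J}$. For uniform marginals the following lemma belongs to the theory of Kempf and Ness \cite{KN}.

\begin{lemma}\label{lem:key}
\begin{enumerate}
\item[(a)] Suppose $b_j\in\cB_\rho$ and $b_j\psi/\|b_j\psi\|\to\xi$ with $m(\xi)=\rho$. Then $c>0$ and $\|b_j\psi\|^2\to c$.
\item[(b)] $\cS$ is nonempty if and only if $c>0$. In that case $\sqrt c\,\cS$ is the set of shortest vectors of $\cC$, and it is a single orbit of $K_\rho$.
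\item[(c)] For every $\eta\in\cC$, the closure of $\cB_\rho\eta$ contains a shortest vector of $\cC$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lem:key}:} (a) It suffices to find, within any subsequence, a further subsequence for which the claim holds. Factor $b_j=k_jl_j$ with $k_j$ unitary and $l_j$ lower triangular. Being unitary and block triangular, $k_j$ lies in $K_\rho$. We may assume that $k_j\to k$. Replacing $\xi$ by $k^\dagger\xi$, we may then assume that $b_j=l_j$. Put $\xi_j=l_j\psi/\|l_j\psi\|$ and consider the affine functions
\[
L_j(q)=2\sum_iq_i\log|(l_j)_{ii}|-\log\|l_j\psi\|^2 .
\]
They satisfy $L_j(p)=-\log\|l_j\psi\|^2$ and, by \eqref{eq:P},
\begin{equation}\label{eq:affine}
\|P_\lambda\xi_j^{\otimes N}\|^2=e^{NL_j(\lambda/N)}\|P_\lambda\psi^{\otimes N}\|^2 .
\end{equation}
Let $\Lambda$ be the set of all points $\lambda/N$ with $P_\lambda\xi^{\otimes N}\ne0$. By \eqref{eq:affine}, the $L_j$ have a finite limit at each point of $\Lambda$. They therefore converge to an affine function $L$ on the affine hull of $\Lambda$.

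Since $J_\xi(\rho)=0$, Lemma \ref{lem:lower} provides points $q_s=\lambda_s/N_s\to p$ with $\|P_{\lambda_s}\xi^{\otimes N_s}\|^2\ge e^{-N_s/s}$. In particular, $p$ lies in the affine hull of $\Lambda$, which is closed. Letting $j\to\infty$ in \eqref{eq:affine} and using \eqref{eq:upper}, we get $J_\psi(\diag q_s)\le L(q_s)+1/s$. By lower semicontinuity, $J\le L(p)<\infty$. This says that $c>0$ and $\lim\|l_j\psi\|^2\le c$. The opposite inequality is \eqref{eq:cap}.

(b) If $\xi\in\cS$, then (a) gives $c>0$ and $\sqrt c\,\xi\in\cC$. Conversely, let $c>0$ and let $\eta$ be a shortest vector of $\cC$. Then $J_{\eta/\sqrt c}(\rho)=0$ by \eqref{eq:cap}, and $\eta/\sqrt c\in\cS$ by Lemma \ref{lem:ell}(c).

Now let $\eta=\lim b_j\psi$ and $\eta'=\lim b'_j\psi$ be two shortest vectors, with $b_j,b_j'\in\cB_\rho$. Take polar decompositions $b_j'b_j^{-1}=k_jR_j$. Then $\ell_\rho(R_j^2)=0$, so $\ell_\rho(R_j)\ge0$ by Lemma \ref{lem:ell}(b). Using $g=R_j^{1/2}b_j$ in \eqref{eq:J}, we obtain
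\begin{equation}\label{eq:mid}
\langle k_jb_j\psi,b_j'\psi\rangle=\|R_j^{1/2}b_j\psi\|^2\ge c\,e^{\ell_\rho(R_j)}\ge c .
\end{equation}
A limit point $k$ of the $k_j$ thus satisfies $\langle k\eta,\eta'\rangle\ge c=\|\eta\|\|\eta'\|$, whence $\eta'=k\eta$. The two vectors have the same marginals, so $k\in K_\rho$. Conversely, $K_\rho\subset\cB_\rho$ preserves the set of shortest vectors.

(c) Let $\eta'\in\cC$ be a shortest vector of the closure of $\cB_\rho\eta$. If $\eta'=0$, there is nothing to prove. Otherwise $m(\eta'/\|\eta'\|)=\rho$ by \eqref{eq:cap} and Lemma \ref{lem:ell}(c), and then (a) gives $\|\eta'\|^2=c$.\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{thm:main}:} We use the multivariate Golden--Thompson inequality of Sutter, Berta and Tomamichel \cite[Corollary 3.3]{SBT}, for the trace norm. It implies that Hermitian matrices $H_1,H_2,H_3$ satisfy
\[
\trace e^{H_1+H_2+H_3}\le\sup_{t\in\mathbb R}\,\trace\big|e^{(1+\mathrm it)H_1}e^{(1+\mathrm it)H_2}e^{(1+\mathrm it)H_3}\big| .
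\]
Let $\tau>0$ be a state, $\omega>0$ and $b\in\cB_\rho$. Put $H=\log(b_0^\dagger b_0\otimes b_T^\dagger b_T)$, and apply the inequality to $\frac12\log\tau$, $\frac12H$ and $\frac12\log\omega$. For each $t$ we have $e^{(1+\mathrm it)H/2}=kb$ with $k\in K$, so the right side is at most $\max_{k\in K}\Fid(\tau,kb\omega b^\dagger k^\dagger)^{1/2}$. The Gibbs inequality $\log\trace e^A\ge\trace\tau(A-\log\tau)$ bounds the logarithm of the left side from below by $\frac12(\trace(\tau H)-D(\tau\|\omega))$. Hence
\begin{equation}\label{eq:GT}
D(\tau\|\omega)\ge\trace(\tau H)-\log\max_{k\in K}\Fid(\tau,kb\omega b^\dagger k^\dagger).
\end{equation}
This extends to singular $\tau$ by continuity. It then extends to singular $\omega$ by using $\omega+\epsilon I$ and letting $\epsilon\downarrow0$. If $\tau\in\cP(\rho)$, Lemma \ref{lem:ell}(b) gives $\trace(\tau H)\ge\ell_\rho(b^\dagger b)=0$.

The elements of $[\sigma]_\rho$ are exactly the unnormalized reduced states of the vectors of $\cC$. Let $\tau\in\cP(\rho)$ and $\omega\in[\sigma]_\rho$. If $c=0$, Lemma \ref{lem:key}(c) lets us choose $b$ so that $b\omega b^\dagger\to0$, and \eqref{eq:GT} gives $D(\tau\|\omega)=\infty$. If $c>0$, Lemma \ref{lem:key}(b,c) lets us choose $b$ so that $b\omega b^\dagger\to c\tau^\circ$. Then \eqref{eq:GT} gives \eqref{eq:pinsker}, and in particular $\bbD(\tau\|\sigma)\ge J$.

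If equality holds, then $\tau=k\tau^\circ k^\dagger$ for some $k\in K$, and comparing marginals shows that $k\in K_\rho$. Conversely, for such a $\tau$ we have $c\tau\in[\sigma]_\rho$ and $D(\tau\|c\tau)=J$. Together with Lemma \ref{lem:key}(b), this proves (i) and (ii).

Suppose now that $\cE^\dagger$ is positivity improving. By compactness there is $\kappa>0$ with $\langle x\otimes y,\sigma(x\otimes y)\rangle\ge\kappa$ for all unit vectors $x,y$. Therefore
\begin{equation}\label{eq:proper}
\|g\psi\|^2\ge\kappa\|g_0\|^2\|g_T\|^2\ge\kappa\,e^{\ell_\rho(g^\dagger g)},
\end{equation}
and $J\le\log(1/\kappa)$. Let $\xi=\lim g_j\psi$ be a bridge, where we normalize the first member of each $g_j$ to norm one. By \eqref{eq:proper} a subsequence of the $g_j$ converges, so $\xi=g\psi$. If $\rho_0,\rho_T>0$, then $g$ is invertible, and it is $\rho$-triangular when the $g_j$ are.

Finally, let $b\psi$ and $b'\psi$ be bridges with $b,b'$ $\rho$-triangular. By Lemma \ref{lem:key}(a), $\ell_\rho(b^\dagger b)=\ell_\rho(b'^\dagger b')=J$. Hence $b'b^{-1}\in\cB_\rho$. Let $kR$ be its polar decomposition and put $\xi=b\psi$. As in \eqref{eq:mid}, $\langle\xi,R\xi\rangle\ge1=\|\xi\|\|R\xi\|$, so $R\xi=\xi$. But $\xi$ has a nonzero component in $x\otimes y\otimes\mC^r$ for all nonzero $x,y$. Taking for $x,y$ eigenvectors of $R_0,R_T$, we find $R_0\otimes R_T=I$. This proves (iii).\hfill$\Box$

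\section{The most likely quantum evolution}\label{sec:likely}

\subsection{Schr\"odinger's experiment}

Take $N$ independent particles, each maximally entangled with a reference system and hence maximally mixed. Send them through the channel and retain its environment. The resulting state is $\psi^{\otimes N}$. An operator applied to the particles at time $0$ has the same effect as its transpose applied to the references. Observations at times $0$ and $T$ therefore act on the first and second factors of $\cH$, respectively. The transposition does not affect the event considered below, since $\rho_0$ and $P_\lambda$ are real.

Perform highest-weight tomography at both times. The probability of finding the marginals $\rho$ to within $\epsilon$, and the state given this event, are
\begin{align*}
\pi_N(\epsilon)&=\sum_\lambda d_\lambda\int_{\|\hat\rho-\rho\|\le\epsilon}\|P_{\lambda,u}\psi^{\otimes N}\|^2\,du,\\
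\Omega_{N,\epsilon}&=\frac1{\pi_N(\epsilon)}\sum_\lambda d_\lambda\int_{\|\hat\rho-\rho\|\le\epsilon}P_{\lambda,u}(\psi\psi^\dagger)^{\otimes N}P_{\lambda,u}\,du .
\end{align*}
This state is supported on the symmetric subspace of $\cH^{\otimes N}$, whose dimension $\Delta_N$ is polynomial in $N$. Any state $\Omega$ on that subspace defines a probability measure on the unit sphere of $\cH$,
\[
Q_\Omega(d\xi):=\Delta_N\langle\xi^{\otimes N},\Omega\,\xi^{\otimes N}\rangle\,d\xi ,
\]
where $d\xi$ is the uniform probability measure. This is the law of the covariant estimate of the one-particle evolution, and it stands in for the law of the empirical measure on path space. It also describes tagged particles. By the finite quantum de Finetti theorem \cite{CKMR}, in the form given in \cite{LNR}, the $s$-particle reduced state of $\Omega$ satisfies
\begin{equation}\label{eq:definetti}
\trace\Big|\Omega^{(s)}-\int(\xi\xi^\dagger)^{\otimes s}\,Q_\Omega(d\xi)\Big|\le\frac{4s\dim\cH}{N}.
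\end{equation}

\begin{thm}\label{thm:limit}
Let $\cE^\dagger$ be any Kraus map and let $\rho_0,\rho_T$ be any density matrices.
\begin{enumerate}
\item[(i)] The probability of the observation decays at the rate given by Problem \ref{prob}:
\[
\lim_{\epsilon\downarrow0}\liminf_{N\to\infty}\frac{-\log\pi_N(\epsilon)}N=\lim_{\epsilon\downarrow0}\limsup_{N\to\infty}\frac{-\log\pi_N(\epsilon)}N=\min_{\tau\in\cP(\rho)}\bbD(\tau\|\sigma).
\]
\item[(ii)] Suppose this value is finite. For every $\delta>0$ there are $\gamma,\epsilon_0>0$ such that, for each $\epsilon\in(0,\epsilon_0]$ and all sufficiently large $N$,
\[
Q_{\Omega_{N,\epsilon}}\{\xi\mid\dist(\xi,\cS)\ge\delta\}\le e^{-\gamma N}.
\]
\end{enumerate}
\end{thm}

By \eqref{eq:definetti}, as $N\to\infty$ and then $\epsilon\downarrow0$, every limit of the two-time state of $s$ tagged particles is a mixture of states $(k\tau^\circ k^\dagger)^{\otimes s}$ with $k\in K_\rho$. In other words, the particles evolve independently according to a common solution of Problem \ref{prob}. The exponent $J$ in (i) is that of \cite{BCV,FW}. The lower bound in \cite{BCV} assumes $\sigma>0$, so we include a proof. The new assertions are the identification of $J$ with a minimal entropy, and part (ii).

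\medskip
\noindent{\bf Proof:} (i) By \eqref{eq:upper}, $\pi_N(\epsilon)$ is at most a polynomial in $N$ times $\exp(-N\inf J_\psi)$, the infimum being over the $\epsilon$-ball around $\rho$. By lower semicontinuity, the first limit is at least $J$. It remains to show that, when $J<\infty$,
\begin{equation}\label{eq:ldlower}
\limsup_{N\to\infty}\frac{-\log\pi_N(\epsilon)}N\le J\quad\mbox{for every }\epsilon>0 .
\end{equation}
Fix $0<\epsilon'<\epsilon/3$. By Lemma \ref{lem:lower} and continuity, there are a pair $\lambda$ of partitions of some $M$, and a nonempty open set $U\subset K$, such that for $u\in U$
\[
\|u\diag(\lambda/M)u^\dagger-\rho\|\le2\epsilon',\qquad\|P_{\lambda,u}\psi^{\otimes M}\|^2\ge e^{-M(J+2\epsilon')}.
\]
Let $\nu$ be the pair of partitions of $1$. The function $u\mapsto\|P_{\nu,u}\psi\|^2$ is real analytic on the connected group $K$ and is not identically zero. After shrinking $U$, it is at least some $a>0$ on $U$.

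Write $N=sM+t$ with $0\le t<M$. For large $N$, the outcomes $(s\lambda+t\nu,u)$ with $u\in U$ satisfy $\|\hat\rho-\rho\|\le\epsilon$. By \eqref{eq:super} their density is at least $e^{-sM(J+2\epsilon')}a^t$. Integrating over $U$ and letting $\epsilon'\downarrow0$ proves \eqref{eq:ldlower}. Now apply Theorem \ref{thm:main}(i).

(ii) Let $Z$ be the compact set of unit vectors $\xi$ with $\dist(\xi,\cS)\ge\delta$. For unit vectors $\xi,\xi'$ and a pair of density matrices $\rho'$, put
\[
\Psi(\xi,\xi',\rho')=\max\Big\{-\log\max_{k\in K}|\langle\xi,k\xi'\rangle|^2,\ J_\xi(\rho')\Big\}.
\]
This function is nonnegative and lower semicontinuous. If $\Psi(\xi,\psi^\circ,\rho)=0$, then $\xi\in K\psi^\circ$ and $m(\xi)=\rho$, so that $\xi\in K_\rho\psi^\circ=\cS$. By compactness there is $\gamma>0$ such that $\Psi(\xi,\xi',\rho')\ge4\gamma$ for all $\xi\in Z$ and all $(\xi',\rho')$ near $(\psi^\circ,\rho)$.

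By Lemma \ref{lem:key}(b) we can fix $b\in\cB_\rho$ such that $\xi':=b\psi/\|b\psi\|$ is this near to $\psi^\circ$ and $\|b\psi\|^2\le e^{-J+\gamma}$. Then choose $\epsilon_0$ so that every $\hat\rho$ with $\|\hat\rho-\rho\|\le\epsilon_0$ is this near to $\rho$ and satisfies $\ell_{\hat\rho}(b^\dagger b)\ge-\gamma$. For such an outcome and $\xi\in Z$, formula \eqref{eq:tilt} with $g=b$ gives
\[
|\langle\xi^{\otimes N},P_{\lambda,u}\psi^{\otimes N}\rangle|^2\le e^{-N(J-2\gamma)}\,\big|\langle(u^\dagger\xi)^{\otimes N},P_\lambda(u'^\dagger\xi')^{\otimes N}\rangle\big|^2 .
\]
The last factor can be bounded in two ways. By the integral formula in \eqref{eq:P}, it is at most $d_\lambda^2\max_k|\langle\xi,k\xi'\rangle|^{2N}$. By the Cauchy--Schwarz inequality and \eqref{eq:upper}, it is at most $e^{-NJ_\xi(\hat\rho)}$. Hence it is at most $d_\lambda^2e^{-4\gamma N}$. Summing over the outcomes and integrating over $Z$, we see that $Q_{\Omega_{N,\epsilon}}(Z)$ is at most a polynomial in $N$ times $e^{-N(J+2\gamma)}/\pi_N(\epsilon)$. By \eqref{eq:ldlower}, this is less than $e^{-\gamma N}$ for large $N$.\hfill$\Box$

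\begin{remark}{\em {\bf Trajectories:} Suppose the prior is a composition of $T$ channels, so that $E_i=E_{T-1,i_{T-1}}\cdots E_{0,i_0}$. The third factor of $\cH$ then records the trajectory $i=(i_0,\dots,i_{T-1})$. All vectors of $\cS$ have the same reduced state on that factor. The conditional law of the trajectories of finitely many tagged particles therefore converges to a product law, with no unitary ambiguity. For an exact bridge \eqref{eq:mult} with $\rho_0>0$, each factor of this law is $i\mapsto\trace(F_i\rho_0F_i^\dagger)$. Setting $\phi_t=\cE_t(\phi_{t+1})=\chi_t^\dagger\chi_t$, we can write $F_i$ as the product of the matrices $\chi_{t+1}E_{t,i_t}\chi_t^{-1}$. The limiting trajectories are thus those of the multi-step evolution constructed in \cite{GP} from a space-time harmonic function.}
\end{remark}

\subsection{Arbitrary observations and doubly stochastic Kraus maps}

Quantum marginals can be measured in many inequivalent ways, so we must ask how much of the above is due to our choice. Consider any event whose Kraus operators have the form $M_z=A_z\otimes B_z\otimes I$, with $\int M_z^\dagger M_z\,dz\le I$. Here $A_z$ acts on the $N$ first factors and $B_z$ on the $N$ second factors. We call this an {\em exchangeable observation} if all $A_z$ and $B_z$ commute with the permutations of the particles. Highest-weight tomography is an example, and the measurement at time $T$ may depend on the result at time $0$.

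Consider a sequence of exchangeable observations with probabilities $\pi_N>0$ and conditional states $\Omega_N$. We say that it {\em confirms} $\rho$ if the two-particle reduced states of $\Omega_N$ at the two ends converge to $\rho_0^{\otimes2}$ and $\rho_T^{\otimes2}$. This amounts to a law of large numbers for one-particle observables.

\begin{thm}\label{thm:universal}
Let $\cE^\dagger$ be any Kraus map, and let a sequence of exchangeable observations confirm $\rho$.
\begin{enumerate}
\item[(i)] Every weak limit point of $Q_{\Omega_N}$ is carried by the set of bridges.
\item[(ii)] Let $\rho_0=\rho_T=I/n$. Then $J<\infty$, every limit point is carried by the single orbit $\cS=K\psi^\circ$, and
\[
\liminf_{N\to\infty}\frac{-\log\pi_N}N\ge\min_{\tau\in\cP(\rho)}\bbD(\tau\|\sigma).
\]
Equality is attained by highest-weight tomography with $\epsilon=\epsilon_N\to0$ sufficiently slowly.
\end{enumerate}
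\end{thm}

For a positivity improving prior and positive definite marginals, part (i) says that the conditional evolution is asymptotically a mixture of solutions of the Schr\"odinger system \eqref{eq:system}, however unlikely the event. The first step of the proof uses an idea familiar from hierarchies of entanglement tests \cite{DJL}.

\medskip
\noindent{\bf Proof:} (i) By Schur--Weyl duality \cite{GW}, each $M_z$ is a linear combination of operators $g^{\otimes N}$ with $g\in G$. Thus $\Omega_N$ is supported on
\[
W_N:=\operatorname{span}\{(g\psi)^{\otimes N}\mid g\in G\}.
\]
Let $\Pi_N$ be the projector onto $W_N$. The closure $Y$ of the orbit $G\psi$ is a cone. It is Zariski closed, because the Euclidean and Zariski closures of an orbit coincide. It is therefore the common zero set of finitely many homogeneous polynomials. Taking powers, we may assume that they have a common degree $M$. It follows that $\xi^{\otimes M}\notin W_M$ whenever $\xi\notin Y$.

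Let $Z$ be a compact set of unit vectors disjoint from $Y$. Then $\theta:=\max_{\xi\in Z}\|\Pi_M\xi^{\otimes M}\|^2<1$. With $s=\lfloor N/M\rfloor$ we have $\Omega_N\le\Pi_N\le\Pi_M^{\otimes s}\otimes I$, and so
\[
Q_{\Omega_N}(Z)\le\Delta_N\theta^s\longrightarrow0 .
\]
Hence every limit point $Q$ is carried by $Y$. By \eqref{eq:definetti} and the hypothesis, $\int m_t(\xi)^{\otimes2}Q(d\xi)=\rho_t^{\otimes2}$ for $t=0,T$. Taking a partial trace gives $\int m_t\,dQ=\rho_t$. Taking the trace against the swap gives $\int\trace(m_t^2)\,dQ=\trace(\rho_t^2)$. Therefore $\int\|m(\xi)-\rho\|^2Q(d\xi)=0$, which proves (i).

(ii) Limit points exist by compactness, and now all bridges are triangular. The first two claims thus follow from (i) and Theorem \ref{thm:main}.

Let $\Gamma=\sum d_\lambda\int_KP_{\lambda,u}\,du$, summed over the $\lambda$ with $\|\lambda/N-p\|\le\epsilon$. This is a sum of isotypic projectors, so it commutes with every $M_z$. Since the marginals are uniform, $\|\Gamma\psi^{\otimes N}\|^2=\pi_N(\epsilon)$. Hence
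\[
\pi_N\trace(\Gamma\Omega_N)=\int\|M_z\Gamma\psi^{\otimes N}\|^2dz\le\pi_N(\epsilon).
\]
By Theorem \ref{thm:limit}(i), it suffices to show that $\trace(\Gamma\Omega_N)\to1$ for each $\epsilon>0$. The average of the transpositions of the particles at one end acts on the isotypic component of a partition $\mu$ as the scalar
\[
\frac{\sum_a\mu_a(\mu_a-2a+1)}{N(N-1)}=\frac1n+\sum_{a=1}^n\Big(\frac{\mu_a}N-\frac1n\Big)^2+O(1/N).
\]
By hypothesis, its expectation in $\Omega_N$ tends to $\trace(\rho_t^2)=1/n$. Markov's inequality then gives $\trace(\Gamma\Omega_N)\to1$.

Finally, by Theorem \ref{thm:limit} and a diagonal argument, we can choose $\epsilon_N\to0$ so that $-\frac1N\log\pi_N(\epsilon_N)\to J$ and $Q_{\Omega_{N,\epsilon_N}}$ concentrates on $\cS$. By \eqref{eq:definetti}, this sequence of observations confirms $\rho$.\hfill$\Box$

\section{Examples}\label{sec:examples}

Both examples have uniform marginals. The first is the amplitude damping channel,
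\[
E_1=\left[\begin{matrix}1&0\\0&\sqrt{1-a}\end{matrix}\right],\qquad E_2=\left[\begin{matrix}0&\sqrt a\\0&0\end{matrix}\right],\qquad0<a<1,
\]
which is not positivity improving. Take $b_0=\diag(s,1/s)$ and $b_T=\diag(t,1/t)$, with $(st)^2=\sqrt{1-a}$ and $t/s\to0$. Then $b_TE_1b_0^\top=(1-a)^{1/4}I$ and $b_TE_2b_0^\top\to0$. The identity channel is therefore a bridge, and Lemma \ref{lem:key}(a) gives
\[
J=-\tfrac12\log(1-a).
\]
All bridges have $F_2=0$, so none is exact. The value $e^{-NJ}=(1-a)^{N/2}$ is the probability that none of $N/2$ excited particles decays. Theorem \ref{thm:universal} says more: under any exchangeable observation that confirms the uniform marginals, the conditional evolution of tagged particles is asymptotically a mixture of unitary ones.

The second example explains why the relative entropy had to be modified. It applies to the entropies of Umegaki and of Belavkin and Staszewski, and to the measured relative entropy.

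\begin{prop}\label{prop:nogo}
For every $n\ge2$ there is a positivity improving Kraus map, with Choi state $\sigma$, that has the following property. Let $d$ be any function on pairs of states that equals the Kullback--Leibler divergence on commuting pairs and does not increase under measurements. Then $d(\tau\|\sigma)=\infty$ for the Choi state $\tau$ of every doubly stochastic bridge, whereas $d(\tau'\|\sigma)<\infty$ for the Choi state $\tau'$ of some other doubly stochastic Kraus map.
\end{prop}

\noindent{\bf Proof:} The map $\cF^\dagger(X)=(n\trace(X)I-X)/(n^2-1)$ is doubly stochastic. Its Choi state is $\tau^\circ=(I-\Phi\Phi^\dagger)/(n^2-1)$, where $\Phi=n^{-1/2}\sum_je_j\otimes e_j$. Let $h>0$ be diagonal and not scalar, and put $g=\cF(h^2)^{-1/2}$. Then
\[
\cE^\dagger(X):=h\,\cF^\dagger(gXg)\,h
\]
is a Kraus map with Choi state $\sigma=(g\otimes h)\tau^\circ(g\otimes h)$. The kernel of $\sigma$ is spanned by
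\[
\zeta=\sum_j(g_jh_j)^{-1}e_j\otimes e_j,\qquad(g_jh_j)^2=\frac{(n^2-1)h_j^2}{n\trace(h^2)-h_j^2}.
\]
This is not a product vector, so $\cE^\dagger$ is positivity improving. Its coefficients are not all equal, so it is not maximally entangled.

By Theorem \ref{thm:main}, the Choi states of the bridges are the $\tau=k\tau^\circ k^\dagger$ with $k\in K$. Their kernels are spanned by maximally entangled vectors, so $\langle\zeta,\tau\zeta\rangle>0$. Measuring the projector onto $\zeta$ shows that $d(\tau\|\sigma)=\infty$. On the other hand, let $\tau'$ be the normalized projector onto the span of the $e_i\otimes e_j$ with $i\ne j$. It has uniform marginals, commutes with $\sigma$, and is supported in the support of $\sigma$. Hence $d(\tau'\|\sigma)<\infty$.\hfill$\Box$

\section{Concluding remarks}

The three classical descriptions of a Schr\"odinger bridge remain equivalent for quantum channels. The bridge is a multiplicative transformation of the prior or a limit of such, it minimizes an entropy, and it is the evolution that results from conditioning on the marginals. For uniform marginals, both the conditional evolution (up to unitary factors) and the best achievable exponent are independent of the measurement.

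Two limitations should be noted. For nonuniform marginals, highest-weight tomography selects triangular factors rather than the Hermitian ones of \cite[Conjecture 1]{GP}; our principle characterizes the latter only with respect to a rotated prior. Also, we have given an operational meaning to the minimum and the minimizers of $\bbD(\cdot\|\sigma)$, but we do not claim that its other values are large deviation rates.

\end{document}
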